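\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}

\title[Upho lattices of slow growth]{Upho lattices of slow growth \\ and the limits of classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An upho lattice is an infinite graded lattice, finite in each rank, that is isomorphic to each of its principal order filters. Hopkins posed the problem of classifying these lattices. We solve this problem completely in the case of subexponential growth: the upho lattices of subexponential growth with $n$ atoms are explicit products indexed by the partitions of $n$. Every other upho lattice has growth rate at least the golden ratio, and we find all growth rates below two. In the opposite direction, we show that no algorithm can decide whether two upho lattices, given by monoid presentations, are isomorphic.
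\end{abstract}

\maketitle

\section{Introduction}

Among the infinite homogeneous objects of a given sort, the ones that grow slowly are often the ones that can be described. The model for such results is Gromov's theorem on groups of polynomial growth~\cite{gromov}. In this paper we prove a theorem of this type for a class of self-similar lattices.

Following Stanley~\cite{stanley}, call a poset \dfn{upho} (upper homogeneous) if it is isomorphic to each of its principal order filters. All of our upho posets are $\N$-graded, with finitely many elements of each rank. Hopkins~\cite{hopkins1} put forward the following problem, while cautioning that it might have no solution.

\begin{problem}[{\cite[Problem 1.1]{hopkins1}}] \label{prob}
Determine all upho lattices up to isomorphism.
\end{problem}

Let $\cL$ be an upho lattice with rank function $\rho$, and let $F(\cL;x)=\sum_{p\in\cL}x^{\rho(p)}$. The \dfn{growth rate} $\gamma(\cL)\geq 1$ is the reciprocal of the radius of convergence of this series. The \dfn{core} of $\cL$ is the finite lattice of elements below the join of the atoms. It determines $F(\cL;x)$, but it does not determine $\cL$~\cite{hopkinsnote,hopkins1}. For example, the Boolean lattice $B_k$ is the core both of $\N^k$ and of
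\[ \cB^{(k)}_\infty=\{\text{finite } S\subseteq\{1,2,\ldots\} : S\subseteq\{1,\ldots,\#S+k-1\}\}, \]
ordered by inclusion~\cite[\S3.5.1]{hopkins1}. Note that $\cB^{(1)}_\infty\cong\N$. Our main result says that the lattices $\cB^{(k)}_\infty$ account for all upho lattices of slow growth.

\begin{thm} \label{thm:main}
For an upho lattice $\cL$ with $n$ atoms, the following are equivalent:
\begin{enumerate}
\item $\gamma(\cL)<(1+\sqrt5)/2$;
\item the core of $\cL$ is $B_n$;
\item $\cL\cong\cB^{(\lambda_1)}_\infty\times\cdots\times\cB^{(\lambda_k)}_\infty$ for some partition $\lambda$ of $n$.
\end{enumerate}
The partition $\lambda$ is determined by $\cL$.
\end{thm}

In case (3) we have $F(\cL;x)=(1-x)^{-n}$. So Theorem~\ref{thm:main} resolves Problem~\ref{prob} for subexponential growth, and it shows that the growth of every other upho lattice is uniformly exponential. The constant in (1) is sharp. In fact, we can find all growth rates up to two. For $k\geq2$, let $\varphi_k$ be the positive root of $x^k=x^{k-1}+\cdots+x+1$. These numbers increase from the golden ratio $\varphi_2$ to the limit $2$.

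\begin{thm} \label{thm:growth}
If $\cL$ is an upho lattice with $\gamma(\cL)<2$, then
\[ F(\cL;x)^{-1}=(1-x)^j\prod_{i=1}^{l}(1-2x+x^{m_i}) \]
for some $j,l\geq0$ and $m_i\geq3$. The growth rates of upho lattices that are less than $2$ are exactly $1,\varphi_2,\varphi_3,\ldots$.
\end{thm}

Let us compare Theorem~\ref{thm:main} with earlier work. Hopkins~\cite{hopkins1} observed that the only distributive upho lattices are the $\N^n$, and asked about the number $\kappa(L)$ of upho lattices with a given core $L$. Hopkins and Lewis~\cite{hopkins2} proved that $\kappa(B_2)=2$ and that $\kappa(L)$ is finite when $L$ has no nontrivial automorphism. The latter result does not apply to Boolean lattices. Theorem~\ref{thm:main} gives $\kappa(B_n)=p(n)$, the number of partitions of $n$. Also, Matsuoka~\cite{matsuoka} found an upho poset that does not come from a monoid, and conjectured that every upho lattice does come from one. Since each $\cB^{(k)}_\infty$ comes from a monoid~\cite[\S3]{hopkins2}, this is true in subexponential growth.

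On the negative side, we show that Problem~\ref{prob} has no effective solution once exponential growth is allowed. This is so even for the upho lattices that come from monoids, each of which has a finite description.

\begin{thm} \label{thm:iso}
There is no algorithm which, given finite homogeneous presentations of two monoids whose left divisibility orders are upho lattices, decides whether these lattices are isomorphic. This remains true for left cancellative monoids whose lattices have isomorphic cores of rank $9$.
\end{thm}

Most of our work goes into the implication (2)$\Rightarrow$(3) of Theorem~\ref{thm:main}. An upho lattice with core $B_n$ is an antimatroid in which exactly $n$ elements are available at every stage, so that adding one element makes exactly one other element available. We group the available elements into blocks according to which element they make available, and we prove that different blocks never interact. Counting arguments reduce a hypothetical interaction to one rigid pattern. That pattern is then ruled out by Ramsey's theorem, or in the smallest case by a parity argument.

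Our proof of Theorem~\ref{thm:iso} borrows two familiar ideas. One is to reduce an isomorphism problem to connectivity in the configuration graph of a machine, as is done for automatic structures~\cite{bg,kll}. The other is to double the vertices of a graph and introduce a twist, as in the construction of Cai, F\"urer, and Immerman~\cite{cfi}. The new ingredient is a way of completing a lattice with finitely many types of principal filters to an upho lattice.

We do not classify the lattices of Theorem~\ref{thm:growth} that grow exponentially. That theorem suggests the following question.

\begin{question}
Is every upho lattice of growth rate less than $2$ a product of lattices $\cB^{(k)}_\infty$ and upho lattices with two atoms?
\end{question}

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and states the two results that we quote. Section~\ref{sec:growth} proves Theorem~\ref{thm:growth}, and Section~\ref{sec:boolean} proves Theorem~\ref{thm:main}. Section~\ref{sec:iso}, which is independent of these two, proves Theorem~\ref{thm:iso}.

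\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}
We write $V_p$ for the principal order filter generated by $p$. A \dfn{cover of $p$} is an element $q$ with $p\lessdot q$, and $p^+$ is the join of the covers of $p$. In an upho lattice, every interval $[p,p^+]$ is isomorphic to the core. More generally, any quantity determined by the isomorphism type of $V_p$ is independent of $p$. We say that such a quantity is \dfn{constant}.

\subsection{Antimatroids} \label{subsec:anti}
Suppose that every interval $[p,p^+]$ of a finite lattice is Boolean. Then the lattice is isomorphic to a family of sets which contains $\varnothing$, in which joins are unions, and in which each cover relation adds a single element. See~\cite{edelman} or~\cite[\S8.7]{bz}. Such a family is called an \dfn{antimatroid}.

Two cover relations $p\lessdot p'$ and $q\lessdot q'$ add the same element exactly when $p'\vee q=p\vee q'\neq p\vee q$. So the representation is determined by the lattice. In particular, if $\cL$ is an upho lattice with Boolean core, the representations of the intervals $[\hat0,p]$ are compatible with one another. They identify $\cL$ with a family of finite subsets of a set $E$, with the same three properties. Moreover, every isomorphism $V_X\to V_Y$ is induced by a bijection $E\setminus X\to E\setminus Y$.

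\subsection{Colorings and monoids} \label{subsec:color}
An \dfn{upho coloring} of $\cL$ is a coloring of its cover relations in which the relations $\hat0\lessdot a$ have distinct colors, and each $V_p$ admits a color-preserving isomorphism to $\cL$. A lattice with an upho coloring is the left divisibility order of a left cancellative monoid~\cite{fpz}. This monoid has a finite homogeneous presentation that can be read from the colored core~\cite[\S3]{hopkins2}. The generators are the colors. There is a relation for each pair of saturated chains that run from $\hat0$ through two atoms to the join of those atoms.

\section{Growth rates below two} \label{sec:growth}

Let $\cL$ be an upho lattice. For a set $S$ of atoms, put $\chi_S(x)=\sum_{T\subseteq S}(-1)^{\#T}x^{\rho(\bigvee T)}$. By inclusion-exclusion, $\chi_S(x)F(\cL;x)$ enumerates by rank the elements that are above no member of $S$. When $S$ is the set of all atoms, this recovers the formula $F(\cL;x)^{-1}=\chi_S(x)$ of~\cite{hopkinsnote}.

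Assume for the rest of this section that $\gamma(\cL)<2$. Then $F(\cL;1/2)$ is finite, and so $\chi_S(1/2)>0$ for every $S$.

For distinct covers $a,b$ of an element $p$, set $m(a,b)=\rho(a\vee b)-\rho(p)\geq2$. Call $a$ and $b$ \dfn{partners} if $m(a,b)>2$.

\begin{lemma} \label{lem:partners}
Each cover of $p$ has at most one partner, and no cover of $p$ is below the join of two others. If $a,b,c$ are distinct covers of $p$, and $c$ is a partner of neither $a$ nor $b$, then $a\vee c$ and $b\vee c$ are distinct covers of $c$ with $m(a\vee c,b\vee c)=m(a,b)$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be distinct covers of $p$, and let $M=\rho(a\vee b\vee c)-\rho(p)$. The inequality $\chi_{\{a,b,c\}}(1/2)>0$, applied in $V_p$, reads
\[ 2^{-m(a,b)}+2^{-m(a,c)}+2^{-m(b,c)}-2^{-M}>1/2. \]
So at least two of the three values of $m$ equal $2$, and $M$ exceeds all three. This gives the first sentence of the lemma. It also gives the second, except that so far we only have $m(a\vee c,b\vee c)=M-1\geq m(a,b)$.

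To prove equality, suppose first that $c$ has no partner. The sum of $m-2$ over all pairs of covers is constant, and at $p$ the pairs containing $c$ contribute nothing. The other pairs inject into the pairs of covers of $c$, without decreasing $m$. Hence no value of $m$ increases.

Now suppose that $c$ has a partner $d$, and take a saturated chain $p=q_0\lessdot q_1\lessdot\cdots$ ending at $a\vee b$. We claim that $c\vee q_i$ and $d\vee q_i$ are covers of $q_i$, and are partners. If this holds for $i$, then $q_{i+1}$ differs from both of them, since $c,d\not\leq a\vee b$. So $q_{i+1}$ is a partner of neither, and the inequality already proved gives the claim for $i+1$. In particular $a\vee b\vee c$ covers $a\vee b$, which means that $M-1=m(a,b)$.
\end{proof}

\begin{lemma} \label{lem:rank}
For any set $S$ of covers of $p$,
\[ \rho(\textstyle\bigvee S)-\rho(p)=\#S+\sum_{\{a,b\}\subseteq S}(m(a,b)-2), \]
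where the join is taken in $V_p$.
\end{lemma}

\begin{proof}
We induct on $\#S$. If some $c\in S$ has no partner in $S$, apply the induction hypothesis to the covers $a\vee c$ of $c$, for $a\in S\setminus\{c\}$.

Otherwise, choose partners $a,b\in S$. Carry the rest of $S$ along a saturated chain from $p$ to $a\vee b$ by taking joins. None of the carried elements is below $a\vee b$, and each has its partner among the carried elements. So Lemma~\ref{lem:partners} applies at every step. We arrive at $\#S-2$ covers of $a\vee b$ with unchanged values of $m$, and the induction hypothesis applies to these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:rank}, the polynomial $F(\cL;x)^{-1}$ has a factor $1-x$ for each atom with no partner, and a factor $1-2x+x^{m(a,b)}$ for each pair of partners. The least positive root of
\[1-2x+x^m=(1-x)(1-x-\cdots-x^{m-1})\]
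is $1/\varphi_{m-1}$. So, by Pringsheim's theorem, $\gamma(\cL)$ is $1$ or some $\varphi_k$. All these values occur: $\gamma(\N)=1$, and the braid monoid of the dihedral group of order $2m$ is an upho lattice with two atoms whose join has rank $m$~\cite[\S4.3.1]{hopkins1}.
\end{proof}

\begin{prop} \label{prop:bool}
If $\gamma(\cL)<\varphi_2$, then the core of $\cL$ is Boolean.
\end{prop}

\begin{proof}
By the preceding proof there are no partners. So, by Lemma~\ref{lem:rank}, any $k$ covers of an element $p$ have a join of rank $\rho(p)+k$. Thus the joins of subsets of the $n$ atoms form a copy of $B_n$, and the core has rank $n$. An element of rank $k$ in this copy has $n-k$ covers in the copy, and it cannot have more than $n-k$ covers in the core. By induction on rank, the copy is the whole core.
\end{proof}

\section{Upho lattices with Boolean core} \label{sec:boolean}

Throughout this section $\cL$ is an upho lattice with core $B_n$, viewed as a family of finite subsets of $E$ as in Section~\ref{subsec:anti}. We abbreviate $X\cup\{a\}$ to $Xa$.

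\subsection{Blocks and leaks}

For $X\in\cL$, let $A(X)$ be the set of $a\notin X$ with $Xa\in\cL$. These $n$ elements are \dfn{available} at $X$. If $a\in A(X)$, then $A(Xa)$ consists of $A(X)\setminus\{a\}$ and one further element $\pi_X(a)$, the \dfn{target} of $a$. The fibers of $\pi_X$ are the \dfn{blocks} of $X$. We write $\tau(C)$ for the common target of a block $C$.

\begin{example}
In $\N^n$ all blocks are singletons, while in $\cB^{(n)}_\infty$ there is just one block. In the product in Theorem~\ref{thm:main}, the blocks have sizes $\lambda_1,\ldots,\lambda_k$.
\end{example}

Let $a,b\in A(X)$ be distinct. Computing $A(Xab)\setminus A(X)$ in two ways gives $\{\pi_X(a),\pi_{Xa}(b)\}=\{\pi_X(b),\pi_{Xb}(a)\}$. We obtain two rules:
\begin{align}
\pi_{Xa}(b)&=\pi_X(b) &&\text{if $a$ and $b$ are in different blocks;} \label{eq:diff}\\
\pi_{Xa}(b)&=\pi_{Xb}(a) &&\text{if $a$ and $b$ are in the same block.} \label{eq:same}
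\end{align}

Let $c$ lie in a block $C$ of $X$, and put $W_c=(C\setminus\{c\})\cup\{\tau(C)\}$. By~\eqref{eq:diff}, when we add $c$ to $X$, the other blocks keep their elements and their targets. What remains to be placed is $W_c$. We call the restriction of $\pi_{Xc}$ to $W_c$ the \dfn{row} of $c$.

\begin{lemma} \label{lem:shift}
On passing from $X$ to $Xc$, part of $W_c$ forms a single new block $N_c$, whose target $\eta_c$ is not a target of $X$. The rest of $W_c$ joins blocks $R_1,\ldots,R_m$ of $X$, where $m\geq0$. These can be ordered so that, with $R_0=C$, we have $\#R_0>\#R_1>\cdots>\#R_m=\#N_c$, and each $R_i$ with $i\geq1$ grows to size $\#R_{i-1}$.
\end{lemma}

\begin{proof}
The number of blocks is constant, so exactly one block is new. Regard it as having grown from size $0$. For each $j\geq1$, the number of blocks of size at least $j$ is constant. Removing $C$ lowers this number by one if $j\leq\#C$, and does not change it otherwise. So the intervals $(\text{old size},\text{new size}]$ of the growing blocks partition $(0,\#C]$.
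\end{proof}

We call $R_1,\ldots,R_m$ the \dfn{receivers} of $c$, and $R_1$ its \dfn{first receiver}. We say that $c$ \dfn{leaks} if $m\geq1$, that is, if its row takes more than one value. Our goal is to prove that nothing leaks.

Let $s$ be the least size of a block that contains a leaking element, with $s=\infty$ if there is none. This number is constant. A block is \dfn{small} if its size is less than $s$, and \dfn{large} if its size is exactly $s$. We will only ever add elements of small or large blocks, and by Lemma~\ref{lem:shift} this leaves all bigger blocks untouched.

If $B$ is small and $a\in B$, then $B^a=(B\setminus\{a\})\cup\{\tau(B)\}$ is a block of $Xa$, and the other blocks do not change. We regard $B^a$ as the continuation of $B$. Define the \dfn{track} $\tau_1(B),\tau_2(B),\ldots$ of $B$ by
\[ \tau_1(B)=\tau(B),\qquad \tau_{j+1}(B)=\tau_j(B^a). \]
This does not depend on $a$. For $j=1$ that is~\eqref{eq:same}, and for larger $j$ it follows by induction, on adding two elements of $B$ in either order. The terms of the track are distinct, and they lie outside $X\cup A(X)$. Note that $\tau_2(B)=\eta_a$ is not a target of $X$.

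\begin{prop} \label{prop:product}
If $s=\infty$, then $\cL\cong\prod_i\cB^{(\lambda_i)}_\infty$, where the $\lambda_i$ are the sizes of the blocks.
\end{prop}

\begin{proof}
All blocks are small. By induction on $j$, the term $\tau_j(B)$ is unchanged when we add an element of another block. It follows that different blocks have disjoint tracks: a common term could be made available using one block, and it would still lie on the track of the other.

Let $E_i$ be the sequence consisting of the $i$th block of $\varnothing$ followed by its track. If $X\in\cL$ contains $j$ elements of $E_i$, then $X\cup A(X)$ meets $E_i$ in its first $\lambda_i+j$ terms, and the last of these is not in $X$. Conversely, any $j$ of the first $\lambda_i+j-1$ terms can be added in increasing order, independently for each $i$.
\end{proof}

From now on we assume that $s<\infty$, and we work toward a contradiction.

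\subsection{What the other blocks do to a leak}

\begin{lemma} \label{lem:disjoint}
Let $c$ and $c'$ lie in different large blocks $C$ and $C'$. Then their rows have disjoint images, and adding $c$ changes neither the row nor the receivers of $c'$.
\end{lemma}

\begin{proof}
Large blocks are not receivers. So $C'$ is still a block of $Xc$, and the row of $c'$ omits $\tau(C)$. By~\eqref{eq:diff} at $Xc'$, the row of $c'$ is the same at $Xc$ as at $X$.

For $t$ in the image of this row, let $n_t$ be the size of its fiber. Let $b_t$ be the size of the block with target $t$ before $c'$ is added, or $0$ if there is none. The intervals $(b_t,b_t+n_t]$ partition $(0,s]$, both at $X$ and at $Xc$. Hence $\sum_t n_tb_t$ is the same at both. But no $b_t$ decreases from $X$ to $Xc$, and $b_t$ increases if $t$ is in the image of the row of $c$.
\end{proof}

When we add an element $c$ of a large block $C$, exactly one new large block $D$ takes the place of $C$. It is $W_c$ if $c$ does not leak, and it is the enlarged first receiver otherwise. Lemma~\ref{lem:disjoint} and constancy give the following:
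\begin{equation} \label{eq:count}
\parbox{0.82\textwidth}{for each $j$, the blocks $C$ and $D$ have equally many elements that leak with a first receiver of size $j$.}
\end{equation}

Adding an element of a small block $B$ changes neither the large blocks nor the sets $W_c$. By~\eqref{eq:diff} at $Xc$, it can change the row of $c$ only at the places where that row takes the value $\tau(B)$.

\begin{lemma} \label{lem:token}
Let $a$ lie in a small block $B$, and let $c$ lie in a large block. Then each small block other than $B$ receives the same elements of $W_c$ at $Xa$ as at $X$.
\end{lemma}

\begin{proof}
Define the \dfn{load} of a small block $B'$ to be the number of pairs $(c,v)$, with $c$ in a large block and $v\in W_c$, such that $\pi_{Xc}(v)=\tau(B')$. When we add $a\in B$, each other small block keeps all of its pairs. We must show that its load does not rise.

The multiset of loads is constant. Say that $a$ \dfn{drops} if adding it lowers the load of its own block. If $a$ does not drop, then no load changes, because the sum of the loads is constant. So it is enough to show that nothing drops.

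Suppose otherwise, and let $\nu$ be the least load of a block with a dropping element. Call a small block \dfn{critical} if its load is $\nu$, and \dfn{low} if its load is less. Adding an element of a low block changes no loads. Now add a dropping element of a critical block. Counting blocks of load at least $j$, as in Lemma~\ref{lem:shift}, shows that this block becomes low, that exactly one low block becomes critical, and that the other critical blocks stay critical.

Let $a$ be a non-dropping element of a critical block, and let $a'$ lie in a different block that is low or critical. Then $a$ does not drop at $Xa'$ either, since adding $a$ and then $a'$ does not lower the load of the block of $a$. As the number of dropping elements in critical blocks is constant, we conclude:
\begin{enumerate}
\item[(i)] after adding an element of a low block, the dropping elements of critical blocks still drop;
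\item[(ii)] after adding a dropping element of a critical block, the block that has just become critical has a dropping element.
\end{enumerate}

By (ii), we can add dropping elements $a_0,a_1,\ldots$ forever, where $a_0$ lies in a critical block and $a_i$ lies in the block $B^{(i)}$ made critical by $a_{i-1}$. Some block must recur. Restarting if necessary, we may assume that $B^{(0)},\ldots,B^{(q-1)}$ are distinct and $B^{(q)}=B^{(0)}$. For $0<i<q$, the load of $B^{(i)}$ does not decrease before $a_i$ is added. So $B^{(i)}$ is low at the starting set $X$, and $a_i\in A(X)$. Add $a_1,\ldots,a_{q-1}$ first, and $a_0$ last. By (i), the block $B^{(0)}$ ends up low. In the original order it ends up critical, a contradiction.
\end{proof}

\begin{lemma} \label{lem:persist}
Let $a$ lie in a small block $B$, and let $c$ lie in a large block.
\begin{enumerate}
\item If $\eta_c=\tau_2(B)$, then $B$ is a receiver of $c$.
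\item The element $c$ leaks at $Xa$ if and only if it leaks at $X$. If it does, then its first receiver at $Xa$ is the continuation of its first receiver at $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $B$ is not a receiver, then the row of $c$ is the same at $Xa$ as at $X$. All of its values are then targets of $Xa$, contrary to Lemma~\ref{lem:shift}.

(2) If $c$ does not leak at $X$, its row omits $\tau(B)$, so it does not leak at $Xa$. The number of leaking elements of large blocks is constant, which gives the converse. Now let $c$ leak. By Lemma~\ref{lem:token}, a small block other than $B$ grows to size $s$ on adding $c$ to $Xa$ exactly when it does so on adding $c$ to $X$. In each case exactly one small block grows to size $s$, and the claim follows.
\end{proof}

\subsection{Linked pairs}

Let $r$ be the largest size of a first receiver of an element of a large block. This is constant, and $1\leq r<s$.

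\begin{lemma} \label{lem:second}
If an element $c$ of a large block has a first receiver $B$ of size $r$, then $\eta_c=\tau_2(B)$.
\end{lemma}

\begin{proof}
Put $Y=Xc$. Let $D\supseteq B$ be the large block of $Y$ with target $t=\tau(B)$. By Lemma~\ref{lem:persist}(2),
\begin{equation} \label{eq:large}
\text{for each $a\in B$, the block of $Ya$ with target $\tau_2(B)$ is large.}
\end{equation}
Suppose that $\eta_c\neq\tau_2(B)$. Then $\tau_2(B)$ is not a target of $Y$, so the block in~\eqref{eq:large} is the new block of $a$. Thus no element of $B$ leaks at $Y$.

We will twice use the following consequence of~\eqref{eq:same}: if $e\neq c'$ lie in the same block and $e$ does not leak, then $e\in N_{c'}$.

By~\eqref{eq:count}, $D$ has leaking elements. Let $c'$ be any one of them. Then $B\subseteq N_{c'}$ and $\#N_{c'}\leq r$, so $N_{c'}=B$. Therefore $t\in W_{c'}$ joins a receiver, and $\pi_{Yc'}(t)$ is the target of a small block of $Y$. Fix $a\in B$. By~\eqref{eq:diff} at $Yc'$, we have $\pi_{Yac'}(t)=\pi_{Yc'}(t)$, and this is still a target of $Ya$. So, at $Ya$, the element $c'$ leaks and $t\notin N_{c'}$.

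The large block $(D\setminus\{a\})\cup\{t\}$ of $Ya$ has as many leaking elements as $D$ does, by~\eqref{eq:count}. We have just accounted for all of them, so $t$ does not leak at $Ya$. But then $t\in N_{c'}$ at $Ya$, a contradiction.
\end{proof}

A \dfn{linked pair} $(C,B)$ consists of a large block $C$ and a small block $B$ of size $r$, such that $B$ is the first receiver of every element of $C$.

\begin{lemma} \label{lem:linked}
Let $c$ be an element of a large block with a first receiver $B$ of size $r$. Then $B$ is its only receiver. Writing $W_c=J\sqcup N_c$, the pair $(B\cup J,N_c)$ is linked at $Xc$.
\end{lemma}

\begin{proof}
Keep the notation $Y$ and $D$, and write $N=N_c$. By Lemma~\ref{lem:second}, $\tau(N)=\tau_2(B)$. So~\eqref{eq:large} says that $N$ is the first receiver of each $a\in B$ at $Y$. It is the only receiver of $a$, because by Lemma~\ref{lem:token} the other small blocks of $Y$ have the same elements at $Xac=Ya$. Hence, by~\eqref{eq:same},
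\begin{equation} \label{eq:two}
\pi_{Yv}(a)\in\{\tau(N),\eta_a\}\qquad\text{for all $a\in B$ and $v\in D\setminus B$.}
\end{equation}

By~\eqref{eq:count}, some $c'\in D$ has a first receiver $B'$ of size $r$ at $Y$. We claim that $B'=N$. Suppose not, so that $c'\notin B$. If $\pi_{Yc'}(a)=\eta_a$ for some $a\in B$, then $\eta_a=\eta_{c'}=\tau_2(B')$ by Lemma~\ref{lem:second}. This makes $B'$ a receiver of $a$, by Lemma~\ref{lem:persist}(1), which is false. So, by~\eqref{eq:two}, all of $B$ joins $N$ when $c'$ is added. Then $N$ grows to a size greater than $r$, which only a first receiver can do. This proves the claim.

Thus $\#N=r$, so $c$ has only one receiver and $D=B\cup J$. Moreover, $\eta_a=\tau_2(N)$ for $a\in B$, by Lemma~\ref{lem:second}. Now~\eqref{eq:two} and Lemma~\ref{lem:persist}(1) show that $N$ is a receiver of every $v\in D\setminus B$. Having size $r$, it is the first receiver.
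\end{proof}

So linked pairs exist. By Lemmas~\ref{lem:persist}(2) and~\ref{lem:linked}, adding any element of a linked pair turns it into another linked pair. Define the \dfn{queue} of $(C,B)$ to be the sequence $\tau(C),\tau_1(B),\tau_2(B),\ldots$.

\begin{lemma} \label{lem:queue}
Let $(C,B)$ be a linked pair, let $c\in C$ and $a\in B$, and write $W_c=J\sqcup N_c$.
\begin{enumerate}
\item After adding both $c$ and $a$, the small block of the pair is contained in $J$. In particular, $r\leq s/2$.
\item Adding $c$ deletes the first term of the queue, and adding $a$ deletes the second term. In each case the deleted term becomes available and joins the pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $Xca$ the pair has underlying set $B^a\cup N_c\cup J$. The elements of $B^a$ and $N_c$ have target $\tau_2(B)$, so they lie in the large block by~\eqref{eq:large}. Also $\#J=s-r$.

(2) The only thing to check is that $\tau_j(N_c)=\tau_{j+1}(B)$ for all $j$. We induct on $j$, for all linked pairs at once. The case $j=1$ is Lemma~\ref{lem:second}. The small block $N'$ of the pair at $Xca$ is the new block of $a$ at $Xc$, and it is also the new block of $c$ at $Xa$. So $\tau_{j+1}(N_c)=\tau_j(N')=\tau_{j+1}(B^a)=\tau_{j+2}(B)$.
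\end{proof}

\subsection{Linked pairs are impossible}

\begin{prop} \label{prop:noleak}
No element leaks.
\end{prop}

\begin{proof}
Suppose that $s<\infty$, and let $(C,B)$ be a linked pair at $X$.

\textbf{Case 1: $s=2$.} Call a large block $\{c,c'\}$ \dfn{odd} if $c'\in N_c$. By~\eqref{eq:same}, this condition is symmetric in $c$ and $c'$. Let $a$ be the element of $B$. For $c\in C$, the sets $J$ and $N_c$ are singletons. By Lemma~\ref{lem:queue}(1), the new block of $c$ at $Xa$ is $J$. So $C$ is odd at exactly one of $X$ and $Xa$. By Lemma~\ref{lem:disjoint}, the rows of the other large blocks omit $\tau_1(B)$ and $\tau_2(B)$, so adding $a$ does not change whether they are odd. Thus the number of odd blocks is not constant, a contradiction.

\textbf{Case 2: $s\geq3$.} Let $z_0,z_1,\ldots$ be the queue. For $m\geq 0$, put
\[ G=C\cup B\cup\{z_0,\ldots,z_m\},\qquad Z=\{z_{m+1},\ldots,z_{m+r+5}\}. \]
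For each $S\subseteq G$ with $\#S\leq s-1$, the set $Y_S=X\cup(G\setminus S)$ belongs to $\cL$. Indeed, the large block of the pair always has an element outside $S$. Adding such an element $m+1$ times makes $z_0,\ldots,z_m$ available in turn, and then we can add the rest of $G\setminus S$.

Color each $(s-2)$-subset $T\subseteq G$ by the family $\{Z'\subseteq Z: Y_T\cup Z'\in\cL\}$, identifying $Z$ with $\{1,\ldots,r+5\}$. The number of colors is bounded independently of $m$. So, by Ramsey's theorem, for large $m$ there is an $(s-1)$-subset $S\subseteq G$ all of whose $(s-2)$-subsets have the same color.

At $Y_S$, the pair consists of $S$ and $r+1$ terms of the queue beyond $z_m$. Let $Y$ be obtained from $Y_S$ by adding at most two elements of the pair that are not in $S$. Then at most $r+3$ terms beyond $z_m$ have been deleted from the queue, each while it was first or second. Hence $Y=Y_S\cup Z'$ with $Z'\subseteq Z$, and both targets of the pair at $Y$ lie in $Z$. For $e\in S$, the target $\pi_Y(e)$ is therefore the unique $z\in Z\setminus(Y\cup A(Y))$ such that $Y_{S\setminus\{e\}}\cup Z'\cup\{z\}\in\cL$. By the choice of $S$, this does not depend on $e$. So $S$ lies in a single block of $Y$. It lies in the large block of the pair, since $\#S=s-1>s/2\geq r$.

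In particular, the pair at $Y_S$ has the form $(S\cup\{c\},B')$. Add $c$. The large block becomes $B'\cup J$ with $\#J=s-r$, and it contains $S$. This forces $J=S$. Now add an element of $B'$. By Lemma~\ref{lem:queue}(1), the small block is contained in $S$. But $S$ lies in the large block, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:bool} gives (1)$\Rightarrow$(2), and Propositions~\ref{prop:product} and~\ref{prop:noleak} give (2)$\Rightarrow$(3). The product in (3) has rank generating function $(1-x)^{-n}$, so (3)$\Rightarrow$(1). Finally, $\lambda$ is the multiset of block sizes.
\end{proof}

\section{The isomorphism problem} \label{sec:iso}

We now prove Theorem~\ref{thm:iso}. We first explain how to complete certain lattices to upho lattices, and then we encode a machine in a lattice of that sort.

\subsection{Gluing}

\begin{lemma} \label{lem:glue}
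Let $P$ and $Q$ be join semilattices with minima, let $a\in P$, and let $b\in Q\setminus\{\hat0\}$. Let $j\colon V_b\to P$ be a join-preserving injection with $j(b)>a$. Glue $Q$ to $P$ by identifying its minimum with $a$ and $V_b$ with its image. The result is a join semilattice, in which joins of elements of $P$ are unchanged. For $p\in P$ and a new element $q$, we have $p<q$ if and only if $p\leq a$, and $q<p$ if and only if $j(q\vee b)\leq p$.
\end{lemma}

\begin{proof}
The stated relations, together with the orders of $P$ and $Q$, are transitive. So they describe the glued order. If two old elements have a new upper bound, then they are both below $a$, so their join is unchanged. If $p\not\leq a$, then the join of $p$ and $q$ is $p\vee j(q\vee b)$. The join in $Q$ of two new elements is still their join, because $j(q\vee b)\vee j(q'\vee b)=j(q\vee q'\vee b)$.
\end{proof}

In our applications $P$ and $Q$ are graded and $j$ shifts rank by $\rho(a)$. The result is then graded, and its Hasse diagram is the union of the two diagrams. When $Q$ is a chain of length at least two with top $b$, we speak of \dfn{inserting a chain} from $a$ to $j(b)$. We will perform infinitely many gluings and take the union. The outcome is always a locally finite join semilattice with a minimum, and hence a lattice.

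\subsection{Completing to an upho lattice}

Fix $w=(2,2,5)$. A \dfn{roofed lattice} is an $\N$-graded lattice, finite in each rank, with a map $\deg$ to $\N^3$ and a principal filter called the \dfn{roof}, such that:
\begin{itemize}
\item $\deg\hat0=0$, and $\deg$ increases by a standard basis vector along each cover relation;
\item $\deg$ maps the roof isomorphically onto a translate of $\N^3$;
\item for each $p$, the roof has an element $\sigma(p)$ of degree $\deg p+w$, and $\sigma(p)$ is above all covers of $p$.
\end{itemize}
Isomorphisms must preserve degrees and roofs. Each $V_p$ is roofed, once we subtract $\deg p$ from all degrees.

A list $\cP_1,\ldots,\cP_m$ of roofed lattices, with $m\geq2$, is \dfn{closed} if each principal filter of each member is isomorphic to some member. Isomorphic members are allowed. A \dfn{coloring} of a closed list is a coloring of the cover relations of its members such that:
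\begin{itemize}
\item the relations $\hat0\lessdot a$, over all members, have distinct colors;
\item each principal filter of each member has a color-preserving isomorphism to some member;
\item inside the roofs, the color of a relation depends only on its direction.
\end{itemize}

From a closed list we build a lattice $\cU$. Start with a copy of $\N^3$, the \dfn{base}. To \dfn{attach} $\cP_k$ at an element $u$, glue on a copy of it by Lemma~\ref{lem:glue}. Its minimum is identified with $u$, and each $p\geq\sigma(\hat0)$ is identified with the base element $\deg u+\deg p$. Each new element $p$ gets degree $\deg u+\deg p$. The \dfn{home} of an element is the base or the copy in which it was created.

The filter that $u$ generates in its home is isomorphic to a member of the list. Choose such a member, and attach all the \emph{other} members at $u$. Do this for every $u$, including the elements created along the way. Lemma~\ref{lem:glue} applies, because $u<\sigma(u)$ in the home of $u$, and $\sigma(u)$ is the base element $\deg u+w$. We call the home filter of $u$ and the $m-1$ copies attached at $u$ the \dfn{pieces} at $u$.

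\begin{prop} \label{prop:complete}
The lattice $\cU$ is upho, and its isomorphism type depends only on those of the members of the list. For each $u$, the interval $[u,u^+]$ is obtained from the intervals $[u,\sigma(u)]$ in the pieces at $u$ by identifying their minima and identifying their maxima. If the list is colored, then $\cU$ has an upho coloring.
\end{prop}

\begin{proof}
The covers of $u$ are its covers in the $m$ pieces, so $\cU$ is finite in each rank. The pieces at $u$ are copies of $\cP_1,\ldots,\cP_m$. Any two of them overlap exactly in $u$ and in the base elements of degree at least $\deg u+w$. So their union $G_u$ is independent of $u$, up to isomorphism.

If $v\neq u$ lies in a piece at $u$, then the home filter of $v$ is the filter that $v$ generates in that piece. The copies attached at $v$ are glued along base elements common to all the pieces at $u$. Thus $V_u$ is obtained from $G_u$ by applying the attaching rule to every element other than $u$, and to every element created in the process. The isomorphism types of the copies attached at an element depend only on the isomorphism type of its home filter. This proves the first sentence.

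All covers of $u$ are below $\sigma(u)$, and by Lemma~\ref{lem:glue} two covers in different pieces have join $\sigma(u)$. So $u^+=\sigma(u)$. A new element of a copy attached at $v>u$ is below no base element except those of degree at least $\deg v+w$, so it is not below $\sigma(u)$. This gives the description of $[u,u^+]$.

In the colored case, always omit the member that is isomorphic to the home filter as a colored lattice. Then all the isomorphisms above can be chosen to preserve colors.
\end{proof}

\subsection{Encoding a machine}

A two-counter machine has finitely many states. Its configurations are pairs $(q,c)$, where $q$ is a state and $c\in\N^2$. In each non-halting state it either increments a counter, or tests a counter and decrements it if it is positive. The next state depends on the present state and on the outcome of the test. It is undecidable whether a machine started at $(q_0,0)$ halts~\cite[Ch.~14]{minsky}. We may assume that there is one halting state $q_1\neq q_0$, and that the machine empties its counters before entering it.

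Define a graph $\Gamma$ as follows. Its \dfn{lower} vertices are the configurations. It also has an \dfn{upper} vertex $(q^*,c)$ for each configuration $(q,c)$. For each step of the machine, from $(q,c)$ to $(q',c')$, join both of these configurations to $(q^*,c\vee c')$.Different steps use different upper vertices, and each configuration has at most one successor. So the machine halts if and only if $(q_0,0)$ and $(q_1,0)$ lie in the same component of $\Gamma$. Put $\theta(c)=(\min(c_1,1),\min(c_2,1))$. The neighbors of a lower vertex $(q,c)$ lie over $c$, $c+e_1$, or $c+e_2$. Up to translation, they depend only on $q$ and $\theta(c)$.

We now build two roofed lattices $\cP^0$ and $\cP^1$. Begin with $\N^3=\N^2\times\N$, whose roof consists of the points with last coordinate at least $5$. Write $z(c)=(2c,0)$. Along every chain that we insert, the degree rises first in the first coordinate, then in the second, and then in the third.

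For each lower vertex $g$ over $c$, insert two chains from $(2c,0)$ to $(2c,3)$. For each upper vertex $g$ over $c$, insert two chains from $(2c,3)$ to $(2c,5)$. In both cases, call the highest new elements of the two chains $t^0(g)$ and $t^1(g)$. These are the \dfn{tokens}.

Let $M$ exceed the number of covers of every element so far. In any graded poset, call $p<q$ a \dfn{pointer} with \dfn{label} $\ell\geq1$ if $\rho(q)-\rho(p)<9$ and the number of connected components of the open interval $(p,q)$ lies in $[\ell M,(\ell+1)M)$. So far there are no pointers.

Inserting a chain from $p$ to $q$ adds one component to $(p,q)$. It does not change the number of components of any other open interval between old elements. An open interval with an endpoint inside the new chain has at most one component. So we can create any desired pointers, and no others, by inserting $\ell M$ chains for each pointer of label $\ell$. Using symbols to stand for distinct positive integers, we create the following pointers:
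\begin{itemize}
\item from $z(c)$ to $z(c+e_i)$, with label $(\theta(c),i)$;
\item from $z(c)$ to both tokens of each vertex $(v,c)$ of $\Gamma$, with label $(\theta(c),v)$;
\item from $t^j(g)$ to $t^j(g')$ for $j=0,1$, whenever a lower vertex $g$ is adjacent to an upper vertex $g'$, with label $\mathsf{wire}$.
\end{itemize}
There are two exceptions. In $\cP^\epsilon$, the pointer from $z(0)$ to $t^0(q_0,0)$ instead has label $\mathsf{start}$, and the pointer from $z(0)$ to $t^\epsilon(q_1,0)$ instead has label $\mathsf{stop}$.

Every chain that we have inserted runs from some $p$ outside the roof to some $q\leq\sigma(p)$. Hence $\cP^0$ and $\cP^1$ are roofed lattices. Sort their elements into finitely many \dfn{kinds}:
\begin{itemize}
\item the roof forms one kind;
\item the kind of any other point $(y,h)\in\N^3$ records $h$, and whether each coordinate of $y$ is zero, odd, or positive and even;
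\item the kind of $t^j(v,c)$ is $(j,v,\theta(c))$;
\item each remaining element $p$ has a unique cover; its kind records the kind of the least token or point $q$ of $\N^3$ above it, together with $\deg q-\deg p$.
\end{itemize}
Elements of the same kind generate filters that are isomorphic by a translation. Number the covers of each element compatibly with these translations. Color each cover relation by its number and by the kind of its lower end.

Taking one filter of each kind gives a colored closed list for each of $\cP^0$ and $\cP^1$. The two lists differ only in the members $\cP^0$ and $\cP^1$ themselves. Let $\cU^0$ and $\cU^1$ be the resulting colored upho lattices.

\begin{lemma} \label{lem:reduction}
The lattices $\cU^0$ and $\cU^1$ are isomorphic if and only if the machine does not halt.
\end{lemma}

\begin{proof}
Suppose that the machine does not halt. Exchange the two tokens of every vertex in the component of $(q_1,0)$, along with the chains that contain them or end at them. This is an isomorphism of roofed lattices $\cP^0\to\cP^1$. So $\cU^0\cong\cU^1$, by Proposition~\ref{prop:complete}.

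Conversely, let $\psi\colon\cU^0\to\cU^1$ be an isomorphism. View $\cP^\epsilon$ as a piece of $\cU^\epsilon$ at $\hat0$. If $u<v$ is a pointer, then $v$ is the join of two covers of $u$ from different components of $(u,v)$, so $v\leq u^+$. By Proposition~\ref{prop:complete}, the pointers of $\cU^\epsilon$ that start at $u$ are therefore exactly those of the pieces at $u$.

Each label other than $\mathsf{wire}$ starts at the minimum of only one member of the list. So the only pointers from $z(c)$ in $\cU^\epsilon$ with the labels used at $z(c)$ in $\cP^\epsilon$ are those of $\cP^\epsilon$. By induction, $\psi$ sends each $z(c)$ to $z(c)$. Hence it sends the two tokens of each vertex $g$ to the two tokens of $g$.

Write $\psi(t^0(g))=t^{\omega(g)}(g)$. The $\mathsf{wire}$ pointers show that $\omega$ takes a single value on each component of $\Gamma$. The $\mathsf{start}$ and $\mathsf{stop}$ pointers show that $\omega(q_0,0)=0$ and $\omega(q_1,0)=1$. So the machine does not halt.
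\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Proposition~\ref{prop:complete}, the colored cores of $\cU^0$ and $\cU^1$ have rank $9$ and can be computed from the machine. By Section~\ref{subsec:color}, so can finite homogeneous presentations of left cancellative monoids with these two lattices as their divisibility orders. Lemma~\ref{lem:reduction} then shows that an algorithm for the isomorphism problem would decide halting. An algorithm for the case of isomorphic cores would already suffice, since we can test the finite cores for isomorphism first.
\end{proof}

\end{document}
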